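# A short proof of the $\ell^p$-metrization theorem for functors with finite supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Brydun, Karchevska and Zarichnyi define a distance $d^p$ on $FX$ for every set functor $F$ with finite supports and every metric space $X$. Their main theorem lists sixteen properties of $d^p$, including four conditions under which it is a metric. We prove all sixteen, two of them in stronger form, from three elementary lemmas of a few lines each. The same lemmas give short proofs of their completeness and dimension theorems, without the hypothesis that $F$ preserves finite sets.

## 1. Introduction

### Definitions

A *distance* on a set $X$ is a symmetric function $d:X\times X\to[0,\infty]$ that vanishes on the diagonal and satisfies the triangle inequality. It is a *pseudometric* if it is finite, an *$\infty$-metric* if it is positive off the diagonal, and a *metric* if it is both. An *isometry* is a distance-preserving map. The space $X$ is *Lipschitz disconnected* if any two distinct points are separated by a Lipschitz map $X\to\{0,1\}$. We put $0^{1/p}=0$, and $L\cdot\infty=\infty$ in Lipschitz inequalities.

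We use the following notation for $A,B\subseteq X$.

- $\operatorname{sep}A$ is the infimum of the distances between distinct points of $A$, with $\inf\emptyset=\infty$.
- $\bar d(A)$ is the supremum of the finite distances in $A$, with $\sup\emptyset=0$.
- $d_H(A,B)$ is the Hausdorff distance.
- A *galaxy* is a class of the equivalence relation $d(x,y)<\infty$. For finite $A,B$, the number $\delta_p(A,B)$ is the $\ell^p$-norm of the numbers $\operatorname{dist}(A\cap E,B\cap E)$, where $E$ runs over the galaxies meeting both sets.

Let $F:\mathbf{Set}\to\mathbf{Set}$ be a functor. A set $A\subseteq X$ *carries* $a\in FX$ if $a$ is in the image of the map $FA\to FX$ induced by inclusion. Throughout, $F$ has *finite supports*: every element has a finite carrier. The *support* $\operatorname{supp}a$ is the intersection of all carriers of $a$. The *degree* $\deg F$ is the supremum of the sizes of supports. The functor *preserves supports* if always $\operatorname{supp}Ff(a)=f[\operatorname{supp}a]$.

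Identify an integer $k\ge0$ with $\{0,\dots,k-1\}$, and give $X^k$ the $\ell^p$-distance. For $c\in Fk$ define
$$\xi^c:X^k\to FX,\qquad \xi^c(f)=Ff(c).$$
A *link* from $a$ to $b$ is a triple $(c,f,g)\in Fk\times X^k\times X^k$ with $Ff(c)=a$ and $Fg(c)=b$. Its cost is the $\ell^p$-distance between $f$ and $g$. The distance $d^p(a,b)$ is the infimum of the total costs of finite chains of links from $a$ to $b$. The empty chain joins $a$ to itself.

### The theorem

For $a,b\in FX$ we always write
$$S_a=\operatorname{supp}a,\qquad S_b=\operatorname{supp}b,\qquad S=S_a\cup S_b.$$
When $F$ has finite degree, we write $n=\max\{1,\deg F\}$. The numbering below is that of [1, Theorem 25.1].

**Theorem A.** *Let $(X,d)$ be a nonempty distance space, $1\le p\le\infty$, and $a,b\in FX$.*

1. *$d^p$ is the largest distance on $FX$ for which all maps $\xi^c$, with $k\ge1$ and $c\in Fk$, are non-expanding.*
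2. *If $F$ has finite degree, the same holds using only $k=\deg F$.*
3. *If $a\ne b$ and $|S|\le1$, then $d^p(a,b)=\infty$.*
4. *If $p\le q$, then $d^q\le d^p$. If also $F$ has finite degree, then $d^p\le n^{1/p-1/q}d^q$.*
5. *If $f:X\to Y$ is Lipschitz, then $\operatorname{Lip}(Ff)\le\operatorname{Lip}(f)$.*
6. *If $f:X\to Y$ is an injective isometry with dense image, then $Ff$ is an isometry.*
7. *If $f:X\to Y$ is an isometry and $F$ has finite degree, then $d^p(a,b)\le2n\,d^p(Ff(a),Ff(b))$.*
8. *If $d^p(a,b)$ is finite, it is at most each of*
$$\big(|S_a|^{1/p}+|S_b|^{1/p}\big)\bar d(S)\quad\text{and}\quad |S_a|^{1/p}\bar d(S_a)+\delta_p(S_a,S_b)+|S_b|^{1/p}\bar d(S_b).$$
9. *If $F$ has finite degree, every finite value of $d^p$ is at most $2(\deg F)^{1/p}\bar d(X)$.*
10. *If $a\neq b$, then $d^p(a,b)\ge\operatorname{sep}X$ and $d^1(a,b)\ge\operatorname{sep}S$.*
11. *If $F$ preserves supports and $a\ne b$, then $d^p(a,b)\ge d^\infty(a,b)\ge\max\{d_H(S_a,S_b),\operatorname{sep}S\}$.*
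12. *If $d$ is a pseudometric, then $d^p$ is a pseudometric if and only if $|F1|\le1$.*
13. *If $d$ is an $\infty$-metric, so is $d^p$ in each of these cases: (i) $X$ is Lipschitz disconnected; (ii) $p=1$; (iii) $F$ has finite degree; (iv) $F$ preserves supports.*
14. *If $d$ is a metric, $|F1|=1$, and one of (i)–(iv) holds, then $d^p$ is a metric.*
15. *Suppose $e\in F1$ and $\xi^e:2\to F2$ is injective. If $p=1$ or $F$ preserves supports, then $\xi^e:X\to FX$ is an injective isometry.*
16. *If $d$ takes values in $\{0,\infty\}$, so does $d^p$. If such a $d$ is an $\infty$-metric, so is $d^p$.*

### Previous work

Theorem A, apart from the improvements listed below, is due to Banakh, Brydun, Karchevska and Zarichnyi [1]. It extends work of Shukel' [5] and Radul and Shukel' [4] on normal functors with $p=\infty$. We know of no other proof in this generality.

The proof in [1] goes through more than twenty statements in Sections 8–13, 15, 16 and 18, and imports a theorem on supports from [2]. It treats the four cases of (13) by different arguments. Small supports and clause (15) have their own case analyses. Finite degree is handled by a reduction to "very short" chains, which is incorrect as stated (see Section 5).

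### What is new

Our proof rests on one dichotomy, valid for an *arbitrary* map $h$ defined on $X$ (Lemma 3). If $Fh$ identifies $a$ and $b$, then two moves inside the fibres of $h$ join them. Otherwise, every chain joining them contains a path between points of $S$ in different fibres. Every clause that is not a formal consequence of the definition comes from this dichotomy. In particular, all four cases of (13) are read off from the same path.

The proof uses no outside results. It needs no shortening of chains, no classification of the elements of $F1$, and no reduction from distances to metrics. It also gives more.

- In (11), $\operatorname{sep}S$ replaces the $\frac13\operatorname{sep}S$ of [1]. The identity functor shows that the constant $1$ is optimal.
- In [1], clause (7) has $p=\infty$, has the constant $2n|Fn|$, and assumes that $F$ preserves finite sets. Here the constant is $2n$ and neither restriction is needed.
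- The completeness and dimension theorems of [1] follow quickly, again without assuming that $F$ preserves finite sets (Section 4).

Several ingredients have precedents. Lemma 1 is a variant of the intersection property of set functors, due to Trnková [6]; see also [2]. Collapsing the edges of a chain occurs in [1, Lemma 9.3 and Theorem 16.4]. Moving to chosen representatives occurs in [1, Proposition 13.5 and Theorem 15.2]. Following supports along a chain occurs in [1, Theorem 16.6], after [5]. The simplification comes from isolating the statement for general $h$ and using it throughout.

Sections 2 and 3 contain the entire proof of Theorem A.

## 2. Three lemmas

**Lemma 1.** *If $c\in FZ$ and $f,g:Z\to Y$ agree on $\operatorname{supp}c$, then $Ff(c)=Fg(c)$.*

*Proof.* Call $A\subseteq Z$ *decisive* if $Ff(c)=Fg(c)$ whenever $f,g:Z\to Y$ agree on $A$. Every carrier of $c$ is decisive. If $A$ and $B$ are decisive, so is $A\cap B$. Indeed, if $f,g$ agree on $A\cap B$, then the map equal to $f$ on $A$ and to $g$ elsewhere agrees with $f$ on $A$ and with $g$ on $B$. Since some carrier is finite, $\operatorname{supp}c$ is an intersection of finitely many carriers, and so is decisive. ∎

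A *move* from $a$ to $b$ is a triple $(c,f,g)$ with $c\in FZ$ for some set $Z$, and $f,g:Z\to X$, such that $Ff(c)=a$ and $Fg(c)=b$. It has one *edge* $(f(z),g(z))$ for each $z\in\operatorname{supp}c$, of length $d(f(z),g(z))$. Its *$p$-cost* is the $\ell^p$-norm of these lengths. A move has at most $\deg F$ edges.

**Lemma 2.** *A move without edges joins an element to itself. A move with $m\ge1$ edges can be replaced by a link with the same ends and cost, using any given $k\ge m$. Hence $d^p(a,b)$ is the infimum of the total $p$-costs of chains of moves from $a$ to $b$.*

*Proof.* The first assertion follows from Lemma 1. For the second, take $u:Z\to k$ injective on $\operatorname{supp}c$. Choose $f',g':k\to X$ with $f'u=f$ and $g'u=g$ on $\operatorname{supp}c$, and with $f'=g'$ outside $u[\operatorname{supp}c]$. By Lemma 1, $(Fu(c),f',g')$ is the required link. Conversely, every link is a move, and its cost as a move is no larger. ∎

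From now on, chains consist of moves. The *graph* of a chain is the undirected graph on $X$ formed by the edges of all its moves. A simple path uses each edge at most once, so

$$\text{each component of the graph has diameter at most the $1$-cost of the chain.}\tag{$*$}$$

**Lemma 3 (dichotomy).** *Let $a,b\in FX$, and let $h:X\to Y$ be any map of sets.*

*(a) Suppose $Fh(a)=Fh(b)$. If $d(x,y)\le\Delta<\infty$ for all $x,y\in S$ with $h(x)=h(y)$, then*
$$d^p(a,b)\le\big(|S_a|^{1/p}+|S_b|^{1/p}\big)\Delta .$$

*(b) Suppose $Fh(a)\ne Fh(b)$. Then the graph of every chain from $a$ to $b$ contains a path between points $x,y\in S$ with $h(x)\ne h(y)$.*

*Proof.* (a) Choose $s:Y\to X$ with $s(y)\in S\cap h^{-1}(y)$ for all $y\in h[S]$. The moves $(a,\mathrm{id},sh)$ and $(b,sh,\mathrm{id})$ form a chain from $a$ to $b$. They have $|S_a|$ and $|S_b|$ edges, each of length at most $\Delta$.

(b) Suppose some chain has no such path. Then $h|_S$ extends to a map $h':X\to Y$ that is constant on each component of its graph. For each move $(c,f,g)$ of the chain, $h'f=h'g$ on $\operatorname{supp}c$. By Lemma 1, $Fh'$ takes the same value at both ends of that move. Using Lemma 1 again,
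$$Fh(a)=Fh'(a)=Fh'(b)=Fh(b),$$
a contradiction. ∎

## 3. Proof of Theorem A

### Formal properties

**(1), (2).** Each $\xi^c$ is non-expanding, because $(c,f,g)$ is a link. Let $\rho$ be any distance for which the stated maps $\xi^c$ are non-expanding. By Lemma 2, the $\rho$-distance between the ends of a move is at most its $p$-cost. The triangle inequality gives $\rho\le d^p$.

**(4).** Apply to each move the standard inequalities $\|v\|_q\le\|v\|_p$ and, for vectors with at most $n$ entries, $\|v\|_p\le n^{1/p-1/q}\|v\|_q$.

**(5).** Composing the maps in a chain from $a$ to $b$ with $f$ gives a chain from $Ff(a)$ to $Ff(b)$. Each edge length is multiplied by at most $\operatorname{Lip}(f)$.

**(6).** By (5), $Ff$ is non-expanding. For the reverse inequality, fix a chain from $Ff(a)$ to $Ff(b)$, with $M$ edges in all. Given $\varepsilon>0$, choose $g:Y\to X$ with $gf=\mathrm{id}$ and $d(y,fg(y))\le\varepsilon$ for all $y$. Composing with $g$ gives a chain from $a$ to $b$. Each edge grows by at most $2\varepsilon$, so the cost grows by at most $2M\varepsilon$. Let $\varepsilon\to0$.

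### Lower bounds: take $h$ to be the identity

Let $a\ne b$. By Lemma 3(b), **the graph of every chain from $a$ to $b$ contains a path between two distinct points of $S$.**

**(3).** If $|S|\le1$, there can be no chain.

**(10).** The path has an edge with distinct ends, so the $p$-cost is at least $\operatorname{sep}X$. By $(*)$, the $1$-cost is at least $\operatorname{sep}S$.

**(11).** The first inequality is (4). Take a chain from $a$ to $b$ of $\infty$-cost $L$. Since $F$ preserves supports, the initial points of the edges of a move form the support of its initial element, and likewise for the terminal points. Hence every edge extends, backwards and forwards, to a walk from $S_a$ to $S_b$ using one edge of each move. Such a walk has length at most $L$. Every point of $S_a$ begins such a walk and every point of $S_b$ ends one, so $d_H(S_a,S_b)\le L$.

Let $\pi:X\to S$ be a nearest-point map fixing $S$. The walk through an edge $(x,y)$ shows that
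$$d(\pi(x),\pi(y))\le d(x,S_a)+d(x,y)+d(y,S_b)\le L.$$
Along a path between distinct points of $S$, the value of $\pi$ changes across some edge. Therefore $\operatorname{sep}S\le L$.

**(13).** In case (i), for each pair of distinct points of $S$ choose a Lipschitz map $X\to\{0,1\}$ separating them. Let $K>0$ be a common Lipschitz constant of these finitely many maps. One of them changes value across an edge of the path, and that edge has length at least $1/K$. So $d^p(a,b)\ge1/K$.

Since $S$ is finite, $\operatorname{sep}S>0$. Thus (ii) follows from (10), (iii) from (10) and (4), and (iv) from (11).

**(15).** For $x\neq y$, take $g:X\to2$ with $g(x)=0$ and $g(y)=1$. Then $Fg$ sends $\xi^e(x)$ and $\xi^e(y)$ to the distinct elements $\xi^e(0)$ and $\xi^e(1)$. So $\xi^e(x)\neq\xi^e(y)$. Both elements are carried by $\{x,y\}$, so (10) or (11) gives $d^p(\xi^e(x),\xi^e(y))\ge d(x,y)$. The reverse inequality is part of (1).

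**(16).** All costs lie in $\{0,\infty\}$. If $d$ is also an $\infty$-metric, then $\operatorname{sep}X=\infty$ and (10) applies.

### Upper bounds: take $h$ to be a quotient map

Let $h$ send each point of $X$ to its galaxy. The edges of a chain of finite cost stay inside galaxies. The two parts of Lemma 3, with $\Delta=\bar d(S)$, therefore give
$$d^p(a,b)<\infty\iff Fh(a)=Fh(b).\tag{$**$}$$

**(8), (9).** The first bound in (8) is Lemma 3(a), and it implies (9).

For the second bound, choose points $\alpha(E),\beta(E)$ in each galaxy $E$. If $E$ meets both supports, take a closest pair in $(S_a\cap E)\times(S_b\cap E)$. Otherwise take $\alpha(E)=\beta(E)$, lying in $S$ if $E$ meets $S$. By $(**)$, the moves
$$(a,\mathrm{id},\alpha h),\qquad(Fh(a),\alpha,\beta),\qquad(b,\beta h,\mathrm{id})$$
form a chain from $a$ to $b$. Their costs are at most the three terms of the bound.

**(12), (14).** If $d$ is a pseudometric, then $h$ is the map $X\to1$. It has a section, so $Fh:FX\to F1$ is onto. Now (12) follows from $(**)$, and (14) follows from (12) and (13).

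**(7).** Take a chain from $Ff(a)$ to $Ff(b)$ of finite $1$-cost $L$. Let $g$ send each point of $Y$ to its component in the graph of this chain. By Lemma 3(b), $F(gf)(a)=F(gf)(b)$. By $(*)$, the fibres of $gf$ have diameter at most $L$. Lemma 3(a) gives $d^p(a,b)\le2n^{1/p}L$. Taking the infimum over chains and using (4),
$$d^p(a,b)\le2n^{1/p}d^1(Ff(a),Ff(b))\le2n\,d^p(Ff(a),Ff(b)).$$

This proves Theorem A. ∎

## 4. Maps, completeness and dimension

This section is not needed for Theorem A. It shows that the same lemmas also replace the two longest arguments of [1]: the Ramsey-theoretic proof of completeness in §20, and the induction on support size for the dimension bound in §24.

For $f:X\to Y$ put
$$\omega_f(\varepsilon)=\sup\{d(f(x),f(y)):d(x,y)<\varepsilon\},\qquad 0<\varepsilon<\infty.$$
The map $f$ is *coarse* if $\omega_f$ is finite, and *asymptotically Lipschitz* if $\omega_f$ has an affine upper bound. Such a map is a *coarse equivalence*, respectively a *quasi-isometry*, if there is a map $g:Y\to X$ of the same kind with $gf$ and $fg$ at bounded distance from the identities.

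Let $D:(0,\infty)\to(0,\infty]$ be nondecreasing and let $m$ be a cardinal. Write $\dim_DX\le m$ if, for every $\varepsilon>0$, the space $X$ is covered by $1+m$ families of sets of diameter at most $D(\varepsilon)$, with distinct members of each family at distance at least $\varepsilon$.

**Theorem B.** *Let $F$ have finite degree, let $X$ be nonempty, and give $FX$ the distance $d^p$.*

*(a) Every $f:X\to Y$ satisfies $\omega_{Ff}(\varepsilon)\le2n^{1/p}\omega_f(n\varepsilon)$. The functor preserves uniformly continuous, coarse and asymptotically Lipschitz maps, coarse equivalences and quasi-isometries. If it preserves supports, it also preserves continuous maps.*

*(b) If $X$ is complete, so is $FX$.*

*(c) If $\dim_DX\le m$, then $\dim_{D'}FX\le\deg F\cdot m$, where $D'(\varepsilon)=C\,(D(C\varepsilon)+\varepsilon)$ for an integer $C$ depending only on $n$ and $m$.*

A class of control functions that contains the identity and is closed under sums and composition contains $D'$ whenever it contains $D$. So (c) implies [1, Theorem 24.3], which covers the Assouad–Nagata, asymptotic and uniform dimensions.

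**Proof of (a).** Suppose $d^1(a,b)<\delta$, and take a chain of $1$-cost less than $\delta$. Let $r:X\to X$ send each component of its graph to one point of that component. Then $d(x,r(x))<\delta$ by $(*)$, and $Fr(a)=Fr(b)$ by Lemma 3(b). The moves $(a,f,fr)$ and $(b,fr,f)$ give
$$d^p(Ff(a),Ff(b))\le2n^{1/p}\sup_{x\in S}d\big(f(x),f(r(x))\big).\tag{$\dagger$}$$

Since $d^1\le n\,d^p$, this proves the estimate for $\omega_{Ff}$ and the first three preservation claims. For the next two, note that if $u:X\to X$ moves points by at most $B$, then the move $(a,\mathrm{id},u)$ gives $d^p(a,Fu(a))\le n^{1/p}B$. Apply this to $gf$ and to $fg$.

If $F$ preserves supports, then by (11) each $x\in S$ is within $\delta$ of a point of $S_a$, and $r(x)$ is within $2\delta$ of that point. For fixed $a$ and continuous $f$, the right side of $(\dagger)$ therefore tends to $0$ with $\delta$, because $S_a$ is finite. ∎

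**Proof of (b).** By (4) we may take $p=1$, and by (3) we may assume $|X|\ge2$. Then for all $r:X\to X$ and $c\in FX$,
$$\operatorname{supp}Fr(c)\subseteq r[\operatorname{supp}c].$$
Indeed, Lemma 1 lets us redefine $r$ to be a constant $y$ outside $\operatorname{supp}c$. So $r[\operatorname{supp}c]\cup\{y\}$ carries $Fr(c)$, and we may use two different points $y$.

It suffices to find a convergent subsequence of a given Cauchy sequence $(a_k)$. We may therefore assume that $a_k$ is joined to $a_{k+1}$ by a chain of $1$-cost at most $2^{-k-1}$. Let $G_k$ be the union of the graphs of chains $k,k+1,\dots$. Its components have diameter at most $2^{-k}$. Let $r_k$ send each component to one of its points, and put $b_k=Fr_k(a_k)$. Then $d^1(a_k,b_k)\le n2^{-k}$.

We have $r_kr_{k+1}=r_k$, and $Fr_k(a_{k+1})=Fr_k(a_k)$ by Lemma 3(b). Hence $Fr_k(b_{k+1})=b_k$, and the supports $T_k=\operatorname{supp}b_k$ satisfy $T_k\subseteq r_k[T_{k+1}]$. Their sizes are thus nondecreasing and at most $n$. So from some index $K$ on, $r_k$ maps $T_{k+1}$ bijectively onto $T_k$.

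For $k\ge K$, let $s_k:X\to X$ be the inverse bijection on $T_k$ and the identity elsewhere. It moves points by at most $2^{-k}$, and $Fs_k(b_k)=b_{k+1}$ by Lemma 1. Since $X$ is complete, the maps $f_k=s_{k-1}\cdots s_K$ converge pointwise to a map $f$. The move $(b_K,f_k,f)$ joins $b_k$ to $Ff(b_K)$, and its cost tends to $0$. So $a_k\to Ff(b_K)$. ∎

**Proof of (c).** We use a direct form of the Kolmogorov trick (compare [3] and [1, §24]). If $\deg F=0$, then by (3) the cover by singletons suffices. So let $\deg F=n\geq1$, and first let $m$ be finite. Given $\varepsilon>0$, put
$$N=nm,\qquad t=n\varepsilon,\qquad R=(2N+3)t.$$
Take a cover $\mathcal U$ of $X$ by $m+1$ families, as in the definition of $\dim_D$ at scale $R$. For $j=0,\dots,N$ define
$$h_j(x)=\{U\in\mathcal U:d(x,U)\le jt\}.$$
Call $j$ *bad* for $x$ if $jt<d(x,U)\le(j+1)t$ for some $U\in\mathcal U$.

At most one member of each family lies within $(N+1)t$ of $x$, and one of these members contains $x$. So at most $m$ indices are bad for $x$. Supports have at most $n$ points, so the $N+1$ sets
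$$W_j=\{a\in FX: j\text{ is bad for no point of }\operatorname{supp}a\}$$
cover $FX$. Partition each $W_j$ into the fibres of $Fh_j$. We check that these $N+1$ partitions are the required families. Let $a,b\in W_j$.

- *Same fibre.* If $x,y\in S$ and $h_j(x)=h_j(y)$, then $y$ is within $jt$ of a member of $\mathcal U$ containing $x$. So $d(x,y)\le D(R)+Nt$. Lemma 3(a) gives $d^p(a,b)\le2n^{1/p}(D(R)+Nt)$, which is at most $D'(\varepsilon)$ for a suitable $C$.
- *Different fibres.* If $x,y\in S$ and $h_j(x)\ne h_j(y)$, then some $U$ is within $jt$ of one point and farther than $(j+1)t$ from the other. So $d(x,y)>t$. Lemma 3(b) and $(*)$ give $d^1(a,b)\ge t$, and hence $d^p(a,b)\ge\varepsilon$.

If $m$ is infinite, put $N=n(n-1)$ and define $t,R,\mathcal U$ as before. For each choice of $n$ of the families, the same argument covers, by $N+1$ families, all elements whose supports are covered by the chosen families. Every element arises for some choice. There are $m$ choices, and so $m$ families in all. ∎

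## 5. Two remarks on the source

**The middle term in (8).** We have stated (8) with $\delta_p$, as it is proved in [1, Theorem 15.2]. In the summary [1, Theorem 25.1] the superscript $p$ is omitted, which leaves the ordinary distance between the supports. For nonempty supports in a pseudometric space the two agree.

In general $\delta_p$ is needed. Take $FX=X^2$, $a=(x,y)$ and $b=(x,z)$, where $d(y,z)=1$ and $d(x,y)=\infty$. The bound without the superscript is $0$, whereas $d^p(a,b)\ge1$ by (11).

**Very short chains.** Theorem 9.2 of [1] asserts that, in finite degree, $d^p$ can be computed from chains of links $(c_i,f_i,g_i)$ with pairwise distinct $c_i\in Fn$. This fails for the following functor of degree $2$, taken from [1, Example 17.2].

Let $FX$ consist of $\emptyset$ and the two-element subsets of $X$. Let $Ff(A)$ be $f[A]$ if this set has two elements, and $\emptyset$ otherwise. In $F\mathbb R$, passing through $\emptyset$ gives
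$$d^\infty(\{0,1\},\{10,11\})\le2.$$
But $F2=\{\emptyset,\{0,1\}\}$, and both the first and the last link of a chain between these elements must have $c_i=\{0,1\}$. A chain with distinct $c_i$ is therefore a single link, of cost at least $9$.

The resulting bound on the length of chains enters the proofs in [1] of clause (7) and of the dimension theorem, through Lemma 9.3. The proofs above use no such bound, so they also close this gap.

## References

[1] T. Banakh, V. Brydun, L. Karchevska, M. Zarichnyi, *The $\ell^p$-metrization of functors with finite supports*, arXiv:2004.02017 (2020).

[2] T. Banakh, M. Martynenko, M. Zarichnyi, *On monomorphic topological functors with finite supports*, arXiv:1004.0457 (2010).

[3] G. Bell, A. Dranishnikov, *Asymptotic dimension*, Topology Appl. 155 (2008), 1265–1296.

[4] T. Radul, O. Shukel', *Functors of finite degree and asymptotic dimension*, Mat. Stud. 31 (2009).

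[5] O. Shukel', *Functors of finite degree and asymptotic dimension zero*, Mat. Stud. 29 (2008).

[6] V. Trnková, *Some properties of set functors*, Comment. Math. Univ. Carolinae 10 (1969), 323–352.
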